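# A short proof of the tower lower bound for arithmetic regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Lovett, Moshkovitz and Shapira proved that Green's arithmetic regularity lemma over $\mathbb F_2^n$ requires a tower of height $\lfloor 1/(16\varepsilon)\rfloor$. We give a self-contained proof consisting of a short induction and one averaging identity. The example is an explicit Boolean function, and the constant improves. As a separate application of the method, we raise the height to $\lfloor(64\varepsilon)^{-3}\rfloor$, which matches the height in Green's upper bound up to a constant factor.

## 1. Introduction

All vector spaces are finite and, unless stated otherwise, over $\mathbb F_2$. We identify $\mathbb F_2$ with $\{0,1\}\subset\mathbb R$ when a Boolean function is used as a real function. Put $\operatorname{twr}(0)=1$ and $\operatorname{twr}(h+1)=2^{\operatorname{twr}(h)}$.

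Let $G=\mathbb F_2^n$, let $F:G\to[0,1]$, and let $H\le G$ be a subspace. A coset $A$ of $H$ is *$\varepsilon$-uniform* if
$$
\Big|\mathbb E_{y\in A}F(y)(-1)^{\ell(y)}\Big|\le\varepsilon
$$
for every nonconstant affine function $\ell:A\to\mathbb F_2$. These $\ell$ are exactly the functions $\langle\eta,y\rangle+c$ with $\eta\notin H^\perp$, so this is the usual condition on nontrivial Fourier coefficients. The subspace $H$ is *$\varepsilon$-regular for $F$* if at most an $\varepsilon$-fraction of its cosets fail to be $\varepsilon$-uniform. Let $M(\varepsilon)$ be the least number such that, for every $n$, every such $F$ has an $\varepsilon$-regular subspace of index at most $M(\varepsilon)$.

### Previous results

Green [5, Theorem 2.1] proved that $M(\varepsilon)\le\operatorname{twr}(\lceil\varepsilon^{-3}\rceil)$ for $0<\varepsilon<1/2$. Adapting Gowers's construction for graphs [4], he also proved a lower bound of height $\Omega(\log(1/\varepsilon))$. The best lower bound I know of is due to Hosseini, Lovett, Moshkovitz and Shapira [6]:
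$$
M(\varepsilon)\ge \operatorname{twr}\big(\lfloor 1/(16\varepsilon)\rfloor\big)\qquad\text{for every }\varepsilon>0. \tag{1}
$$

Gladkova [3, §2] extends their proof to $\mathbb F_p^n$ and to general weights. Menezes [7, §2] gives a condensed account, quoting the result of step 1 below. All three versions add up functions belonging to many levels, and use the same steps:

1. Construct robust spanning sets by a Chernoff bound and a union bound.
2. Compute an average of Fourier coefficients over a family of cosets, treating the earlier levels, the current level and the later levels separately.
3. Deduce from this average that many individual cosets have a large coefficient.

To obtain a Boolean example, [6] adds a random rounding argument.

### What is new

**Theorem 1.** *Let $s\ge4$ be a power of two and let $0<\varepsilon\le 1/(4s)$. There is an explicit Boolean function all of whose $\varepsilon$-regular subspaces have index at least $\operatorname{twr}(s-2)$.*

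This implies (1) for every $\varepsilon$. For $\varepsilon>1/16$, (1) is trivial. Otherwise, let $s$ be the largest power of two with $s\le1/(4\varepsilon)$. Then $s\ge4$, and $s-2\ge s/2>1/(16\varepsilon)$.

The simplification is to **put the levels on disjoint parallel slices of the space instead of adding them**. Different levels then cannot interfere. On many cosets inside one slice, the function is exactly affine. Because there are only $s$ slices, each such coset certifies that the $H$-coset containing it is not uniform.

Steps 2 and 3 are thereby replaced by the single identity (2) below, and no rounding is needed. In place of step 1 we use only the fact that a nonzero polynomial of degree $d$ has at most $d$ roots. Section 2 is the entire proof, and it quotes no results.

Section 3 is not needed for (1). It uses the same slices to close the gap between the heights $\varepsilon^{-1}$ and $\varepsilon^{-3}$, which to my knowledge was open.

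**Theorem 2.** *For every $\varepsilon>0$, we have $M(\varepsilon)\ge\operatorname{twr}(\lfloor(64\varepsilon)^{-3}\rfloor)$.*

### Ideas taken from elsewhere

Letting the old coordinates choose a linear form on an exponentially larger new block is the idea of Green [5], also used in [6]. Our linear forms come from the Reed–Solomon code concatenated with the Hadamard code, as in the small-bias construction of Alon, Goldreich, Håstad and Peralta [1]. A comment in the arXiv source of [6] already notes that small-bias generators could make their spanning sets explicit. Identity (2) is the standard relation between Fourier coefficients on a space and on a subspace. In Section 3, the use of a random walk to fit more levels into $[0,1]$ is inspired by the work of Fox and Lovász on graphs [2].

## 2. Proof of Theorem 1

Say that $f:V\to\mathbb F_2$ *detects* a subspace $U\le V$ if $f$ is affine and nonconstant on more than a quarter of the cosets of $U$.

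**Lemma.** *For every integer $s\ge4$ there are a space $V$ of size $q^2$, where $q\ge\operatorname{twr}(s-2)$ is a power of two, and $s$ functions $V\to\mathbb F_2$, such that every nonzero subspace of $V$ is detected by one of them.*

**Proof.** For $s=4$, take $q=4$ and the four coordinate functions on $\mathbb F_2^4$.

To pass from $s$ to $s+1$, identify $V$ with $K^2$, where $K$ is the field of order $q$. Fix a nonzero $\mathbb F_2$-linear map $\lambda:K\to\mathbb F_2$, and let $P$ be the space of polynomials over $K$ of degree less than $q/2$. The new space is $V\times P$. Its size is the square of $q^{1+q/4}$, and $q^{1+q/4}\ge2^q$ because $q=4$ or $q\ge16$. Keep the $s$ old functions, which ignore the $P$-coordinate, and add
$$
f(a,b,p)=\lambda\big(b\,p(a)\big)\qquad(a,b\in K,\ p\in P).
$$

Let $U\le V\times P$ be nonzero. If its projection $\bar U$ to $V$ is nonzero, an old function detects $\bar U$. That function also detects $U$, since a uniformly random coset of $U$ projects onto a uniformly random coset of $\bar U$.

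Otherwise $a$ and $b$ are constant on each coset of $U$, so $f$ is affine on each coset. Take a nonzero $(0,0,h)\in U$. Then $f$ is nonconstant on every coset with $\lambda(b\,h(a))=1$. More than half of all $a$ satisfy $h(a)\ne0$, and for each of these, half of all $b$ satisfy $\lambda(b\,h(a))=1$. So $f$ detects $U$. ∎

**Proof of Theorem 1.** Write $s=2^k$ and $J=\mathbb F_2^k$. Label the functions of the lemma as $f_j$, $j\in J$, and define
$$
F(j,x)=f_j(x)\qquad\text{on } G=J\times V.
$$
Let $H$ be $\varepsilon$-regular for $F$, and put $U=\{x:(0,x)\in H\}$. Projecting $H$ to $J$ shows that $|H|\le s|U|$. It suffices to prove that $U=0$, since then $|G|/|H|\ge|V|\ge\operatorname{twr}(s-2)$.

Suppose that $U\neq0$, and let $f_i$ detect $U$. Consider a coset $B$ of $U$ on which $f_i$ is nonconstant and agrees with an affine function $\ell:V\to\mathbb F_2$. Let $A$ be the coset of $H$ containing $\{i\}\times B$. It meets the slice $\{i\}\times V$ in exactly $\{i\}\times B$. The average of $(-1)^{\langle\theta,j-i\rangle}$ over $\theta\in J$ is the indicator of $j=i$, so
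$$
\mathbb E_{\theta\in J}\,\mathbb E_{(j,x)\in A}\,F(j,x)(-1)^{\ell(x)+\langle\theta,j-i\rangle}
=\frac1{|H|}\sum_{x\in B}f_i(x)(-1)^{f_i(x)}
=-\frac{|U|}{2|H|}. \tag{2}
$$
Hence, for some $\theta$, the inner average has absolute value at least $1/(2s)>\varepsilon$. The affine function $\ell(x)+\langle\theta,j-i\rangle$ is nonconstant on $A$, because it is nonconstant on $\{i\}\times B$. Thus $A$ is not $\varepsilon$-uniform.

These sets $\{i\}\times B$ cover more than a quarter of one of the $s$ slices. So the non-uniform cosets of $H$ cover more than a fraction $1/(4s)\ge\varepsilon$ of $G$, a contradiction. ∎

This completes the proof of (1).

## 3. The optimal height

To prove Theorem 2, we keep about $1/\varepsilon$ slices and put about $1/\varepsilon^2$ functions in each, with weights of order $\varepsilon$. Within a slice, each function gets its own sign bit. The signs keep the sum bounded at most points, and flipping one sign isolates one function.

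Theorem 2 is trivial for $\varepsilon>1/64$. Otherwise, let $m=2^k\ge4$ be the largest power of two with $m\le1/(16\varepsilon)$. Then $m^3/8>(64\varepsilon)^{-3}$. Put $\delta=1/(16m)\ge\varepsilon$. Every $\varepsilon$-regular subspace is $\delta$-regular. It therefore suffices to construct a function, on a space of size at least $\operatorname{twr}(m^3/8)$, whose only $\delta$-regular subspace is zero.

### Construction

Let
$$
J=\mathbb F_2^k,\qquad t=m^2/4,\qquad s=(m-1)t.
$$
Since $m\ge4$, we have $s-2\ge m^3/8$. Take $V$ and $s$ functions from the lemma, and label them $f_{j,r}$, with $j\in J\setminus\{0\}$ and $1\le r\le t$. Also put $f_{0,r}=0$. On $W=\mathbb F_2^t\times V$, define
$$
g_{j,r}(z,x)=z_r+f_{j,r}(x)\in\mathbb F_2,\qquad \sigma_{j,r}=(-1)^{g_{j,r}}.
$$
Let $e_r\in W$ be the unit vector in the coordinate $z_r$. We use two properties.

**(a)** *Every nonzero $U\le W$ is detected by some $g_{j,r}$.* If some $z_r$ is not identically zero on $U$, then $g_{0,r}=z_r$ detects $U$. Otherwise $U=\{0\}\times U'$ with $U'\ne0$. Some $f_{j,r}$ detects $U'$, and then $g_{j,r}$ detects $U$, because $z_r$ is constant on each coset of $U$.

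**(b)** *For fixed $j$ and uniform $w\in W$, the values $\sigma_{j,1}(w),\dots,\sigma_{j,t}(w)$ are independent uniform signs. Adding $e_r$ to $w$ flips the $r$th sign and no other.* Both statements are immediate on fixing $x$.

Let $T(u)=\max\{-\tfrac14,\min\{u,\tfrac14\}\}$, an odd nondecreasing function. On $G=J\times W$, define
$$
F(j,w)=\frac12+\frac1{4k}\sum_{a=1}^k(-1)^{j_a}+T\Big(2\delta\sum_{r=1}^t\sigma_{j,r}(w)\Big).
$$
Then $0\le F\le1$ and $|G|\ge|V|\ge\operatorname{twr}(m^3/8)$. Let $H$ be $\delta$-regular for $F$. We show that $H=0$.

### Step 1: $H$ lies in $\{0\}\times W$

By (b) and the oddness of $T$, the last term of $F$ has mean zero on each slice $\{j\}\times W$. Hence, for $1\le a\le k$,
$$
\mathbb E_{(j,w)\in G}F(j,w)(-1)^{j_a}=\frac1{4k}.
$$
Suppose that $j_a$ is not identically zero on $H$. Then it is nonconstant on every coset of $H$. The $\delta$-uniform cosets contribute at most $\delta$ to this average. The other cosets also contribute at most $\delta$, since they form at most a $\delta$-fraction. This is impossible, as $2\delta=1/(8m)<1/(4k)$. Therefore $H=\{0\}\times U$ for some $U\le W$.

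### Step 2: $U=0$

Suppose not. By (a), some $g_{j,r}$ detects $U$. Fix this $j$ and $r$, and write
$$
\phi(w)=F(j,w),\qquad \sigma=\sigma_{j,r},\qquad R=\sum_{r'\ne r}\sigma_{j,r'}.
$$
By (b),
$$
D(w):=\sigma(w)\big(\phi(w)-\phi(w+e_r)\big)
=T\big(2\delta(R(w)+1)\big)-T\big(2\delta(R(w)-1)\big).
$$
Thus $D\ge0$ everywhere. Since $R$ is an integer and $2\delta\cdot2m=1/4$, we have $D=4\delta$ wherever $|R|<2m$. By (b) and Chebyshev's inequality,
$$
\Pr_w\big(|R(w)|\ge2m\big)\le\frac{t}{4m^2}=\frac1{16}.
$$
So at most $1/8$ of the cosets of $U$ have $|R|\ge2m$ on at least half of their points. On every other coset, the mean of $D$ exceeds $2\delta$.

Since $g_{j,r}$ detects $U$, it follows that for more than $\frac14-\frac18=\frac18$ of the cosets $B$ of $U$, the function $g_{j,r}$ is affine and nonconstant on $B$, and
$$
2\delta<\mathbb E_{w\in B}D(w)
=\mathbb E_{w\in B}\,\phi(w)\sigma(w)+\mathbb E_{w\in B+e_r}\,\phi(w)\sigma(w).
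$$
For such a $B$, the function $g_{j,r}$ is also affine and nonconstant on $B+e_r$, because $g_{j,r}(w+e_r)=g_{j,r}(w)+1$. Hence at least one of the $H$-cosets $\{j\}\times B$ and $\{j\}\times(B+e_r)$, which may coincide, is not $\delta$-uniform.

Each non-uniform coset arises in this way from at most two choices of $B$. So more than $1/16$ of the $H$-cosets in the slice $\{j\}\times W$ are not $\delta$-uniform. They make up more than a fraction $1/(16m)=\delta$ of all cosets of $H$, a contradiction. Thus $H=0$, and Theorem 2 follows. ∎

Together with Green's upper bound, this gives, for $0<\varepsilon<1/2$,
$$
\operatorname{twr}\big(\lfloor(64\varepsilon)^{-3}\rfloor\big)\le M(\varepsilon)\le\operatorname{twr}\big(\lceil\varepsilon^{-3}\rceil\big).
$$

## References

[1] N. Alon, O. Goldreich, J. Håstad and R. Peralta, *Simple constructions of almost $k$-wise independent random variables*, Random Structures & Algorithms 3 (1992), 289–304.

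[2] J. Fox and L. M. Lovász, *A tight lower bound for Szemerédi's regularity lemma*, Combinatorica 37 (2017), 911–951. arXiv:1403.1768.

[3] V. Gladkova, *A note on lower bounds for arithmetic regularity partitions*, arXiv:2510.15532 (2025).

[4] W. T. Gowers, *Lower bounds of tower type for Szemerédi's uniformity lemma*, Geom. Funct. Anal. 7 (1997), 322–337.

[5] B. Green, *A Szemerédi-type regularity lemma in abelian groups, with applications*, Geom. Funct. Anal. 15 (2005), 340–376. arXiv:math/0310476.

[6] K. Hosseini, S. Lovett, G. Moshkovitz and A. Shapira, *An improved lower bound for arithmetic regularity*, Math. Proc. Cambridge Philos. Soc. 161 (2016), 193–197. arXiv:1405.4409.

[7] D. Menezes, *Robust order properties in the HLM construction*, arXiv:2609.19015 (2026).
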